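# The sharp radius of analyticity for the Navier–Stokes equations with classical or fractional dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Li proved that mild solutions of the Navier–Stokes equations with dissipation $(-\Delta)^{\gamma/2}$, $1<\gamma\le2$, are analytic in space whenever their Kato norm is finite. We determine the optimal radius of analyticity in their theorem, to two asymptotic terms, as this norm tends to zero. The same method improves the small-time bound of Li and Zhang and the large-time bound of Herbst and Skibsted. Matching upper bounds are obtained for real solutions of the unforced equations. This answers the optimality question of Herbst and Skibsted for the decay rates $\|u(t)\|_2=O(t^{-\sigma/2})$, $0\le\sigma\le5/2$.

## 1. Introduction

Throughout, $d\ge2$, $1<\gamma\le2$ and $\lambda=\gamma-1$. Put $\Lambda=(-\Delta)^{1/2}$ and $S(t)=e^{-t\Lambda^\gamma}$, and let $\mathbb P$ be the Leray projection. We study
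$$\partial_tu+u\cdot\nabla u+\Lambda^\gamma u+\nabla p=0,\qquad \operatorname{div}u=0\quad\text{on }\mathbb R^d.$$
A *mild solution* is a divergence-free field, possibly complex valued, that satisfies
$$u=S(t)u(0)-B(u,u),\qquad B(f,g)(t)=\int_0^tS(t-t')\,\mathbb P\sum_j\partial_j(f_jg)(t')\,dt',$$
with any point of its time interval taken as the time origin.

For $f$ holomorphic in the tube $\{x+iy:|y|<\rho\}$, set
$$\|f\|_{\rho,r}=\sup_{|y|<\rho}\|f(\cdot+iy)\|_{L^r},\qquad \|f\|_{0,r}=\|f\|_r.$$
Let $\operatorname{rad}f=\sup\{\rho:\|f\|_{\rho,\infty}<\infty\}$. Let $\operatorname{rad}_0f$ be the radius of convergence at $0$ of the Taylor series of $x_1\mapsto f_1(x_1,0)$. This is at least the radius of any tube to which $f$ extends. We prove our upper bounds for $\operatorname{rad}_0$, so they exhibit actual complex singularities.

Radii are conveniently measured by
$$\mathcal L(R,t)=\sup_{\xi\ge0}\,(R\xi-t\xi^\gamma)=\lambda\Big(\frac{R}{\gamma t^{1/\gamma}}\Big)^{\gamma/\lambda}.$$
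For $\gamma=2$ this is $R^2/(4t)$. We also write
$$\alpha_q=\frac{\lambda-d/q}{\gamma},\qquad \beta_q=\frac12+\frac d{2q},\qquad s_c=\frac d2-\lambda.$$

### Previous results

Dong and Li [1] proved the following. If $d/\lambda<q<\infty$ and $\sup_tt^{\alpha_q}\|u(t)\|_q<\infty$, then
$$\|D^ku(t)\|_{q'}\le C^{k+1}k^k\,t^{-k/\gamma-\alpha_{q'}},\qquad q\le q'\le\infty. \tag{1.1}$$
Thus $\operatorname{rad}u(t)\ge ct^{1/\gamma}$ for an unspecified $c$. Rougher data for the fractional equation are treated in [2, 3].

The strongest bounds on the radius that I know of concern $d=3$, $\gamma=2$.

* **Small time.** For $H^s$ data with $\frac12<s<\frac32$, Herbst and Skibsted [4] proved $\liminf_{t\to0}\operatorname{rad}u(t)/\sqrt{t|\log t|}\ge\sqrt{2s-1}$. See [5] for parabolic systems and [6, 7] for $L^p$ data. Li and Zhang [8] proved, for all $s>\frac12$ and a more general class of nonlinearities,
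$$(\operatorname{rad}u(t))^2\ge(2s-1)\,t\,\big(|\log t|+\log|\log t|+K_t\big),\qquad K_t\to\infty. \tag{1.2}$$
* **Large time.** For global strong solutions with $\|u(t)\|_2=O(t^{-\sigma/2})$, it is shown in [4] that
$$\liminf_{t\to\infty}\frac{\operatorname{rad}u(t)}{\sqrt{t\log t}}\ge\sqrt{2\sigma+1}. \tag{1.3}$$
That paper proves optimality for the vector Burgers equation with $\sigma=5/2$. It explicitly leaves optimality for Navier–Stokes open.

Numerical evidence for complex singularities of real flows is discussed in [9]. Upper bounds for modified, energy-cancelling models are proved in [10]. I know of no earlier matching upper bound for the Navier–Stokes equations themselves.

### New results

**Theorem 1 (sharp form of the Dong–Li theorem).** Let $d/\lambda<q<\infty$ and
$$\Gamma(M)=\log\frac1M+\beta_q\log\log\frac1M.$$
There are $M_0,C>0$, depending only on $d,\gamma,q$, such that the following hold for $0<M\le M_0$ and $t>0$.

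**(a)** Let $u$ be a mild solution on $(0,t]$ with $\sup_{t'}t'^{\alpha_q}\|u(t')\|_q\le M$, and put
$$R=\gamma\,t^{1/\gamma}\Big(\frac{\Gamma(M)-C}{\gamma-1}\Big)^{1-1/\gamma}.$$
Then $\|u(t)\|_{R,q'}\le C\log^2(1/M)\,t^{-\alpha_{q'}}$ for $q\le q'\le\infty$. In particular $\mathcal L(\operatorname{rad}u(t),t)\ge\Gamma(M)-C$. For every unit vector $e$ and every $k\ge0$,
$$\|(e\cdot\nabla)^ku(t)\|_{q'}\le C\log^2(1/M)\,t^{-\alpha_{q'}}\,k!\,R^{-k}.$$

**(b)** If $d\ge3$, there is a real Schwartz datum with compactly supported Fourier transform whose solution is global and satisfies
$$\sup_{t'>0}t'^{\alpha_q}\|u(t')\|_q\le M,\qquad \mathcal L(\operatorname{rad}_0u(t),t)\le\Gamma(M)+C.$$
If $d=2$, the same holds with the last $C$ replaced by $o(\log\log(1/M))$ as $M\to0$.

Part (a) contains (1.1) with no smallness assumption. If $M>M_0$, apply (a) with the time origin moved to $t-\tau$, where $\tau=\frac t2(M_0/M)^{1/\alpha_q}$, and use Cauchy's estimates. Part (b) shows in particular that $k^k$ in (1.1) cannot be replaced by $(o(k))^k$, even for small, real, entire data.

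For a fixed solution we consider two regimes. Here $M$ is any finite number.

* **(A)** $t\to0$. We assume $s>s_c$ and $\|u(t)\|_{H^s}\le M$ on $(0,t_0]$.
* **(B)** $t\to\infty$. We assume $s\le0$, $s<s_c$, and $\|u(t)\|_2\le Mt^{s/\gamma}$, $\|u(t)\|_\infty\le Mt^{-\lambda/\gamma}$ on $[1,\infty)$.

Put
$$\Gamma_s(t)=\frac{|s-s_c|}{\gamma}\,|\log t|+\Big(\frac{s-s_c}{\gamma}+\beta_2\Big)\log|\log t|.$$

**Theorem 2.** Let $u$ be a mild solution satisfying (A) or (B). There is $C=C(d,\gamma,s,M)$ with the following property. For $t$ in the given interval with $t\le1/C$ in case (A), or $t\ge C$ in case (B), define $R$ by
$$\mathcal L(R,t)=\Gamma_s(t)-C.$$
Then $\|u(t)\|_{R,2}+\|u(t)\|_{R,\infty}$ is bounded in terms of $t,d,\gamma,s,M$ only. If, in case (A), $u\in C([0,t_0];H^s)$, then $\mathcal L(\operatorname{rad}u(t),t)-\Gamma_s(t)\to+\infty$ as $t\to0$.

**Theorem 3.** Fix a regime and an admissible $s$, with $s\ge-1-d/2$ in case (B). If $d\ge3$, let $K(t)$ be any function tending to $+\infty$ in that regime. If $d=2$, let $K(t)=\eta\log|\log t|$ with any $\eta>0$. Then there is a real mild solution satisfying (A), respectively (B), such that
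$$\mathcal L(\operatorname{rad}_0u(t_j),t_j)\le\Gamma_s(t_j)+K(t_j)$$
along a sequence $t_j\to0$, respectively $t_j\to\infty$. In case (A), $u\in C([0,1];H^s)$. In case (B), $u$ is global and bounded, and $u(0)\in\bigcap_kH^k$.

**The classical case $d=3$, $\gamma=2$.** Theorem 2 improves (1.2) to
$$(\operatorname{rad}u(t))^2\ge t\,\big((2s-1)|\log t|+(2s+4)\log|\log t|+K_t\big),\qquad K_t\to\infty.$$
By Theorem 3, both coefficients are optimal and no rate for $K_t$ holds for all data.

Theorem 2 also improves (1.3) to
$$(\operatorname{rad}u(t))^2\ge t\,\big((2\sigma+1)\log t+(4-2\sigma)\log\log t-C\big).$$
The $L^\infty$ condition in (B) is automatic for real global strong solutions of finite energy, since they eventually become small in $\dot H^{1/2}$. By Theorem 3, both coefficients are optimal for $0\le\sigma\le5/2$. In particular, equality occurs in (1.3) for each such $\sigma$.

### Method and credit

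The lower bounds use tubes that grow linearly in time, as in [11], with exponential weights and a frequency splitting, as in [4, 5, 8]. The additional gains come from the decay of the shifted kernel and from incompressibility combined with the curvature of the tube.

For the upper bounds we use complex solutions with one-sided Fourier support, as in [12]. We continue their Picard series analytically in an aspect ratio. At aspect ratio zero the system is of Prandtl type, and we restrict it to a symmetry axis, as E and Engquist did for Prandtl's equation [13]. The resulting equation has a positive Fourier cascade like that of [14]. Subharmonicity then carries the singularity back to the true equation and to real data. This use of potential theory is inspired by the divergence arguments of Il'yashenko and Pérez-Marco (see [15]).

## 2. Estimates in tubes

We use the convention $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$ and the following standard facts.

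* For $1\le p\le r\le\infty$,
$$\|S(\tau)\mathbb P\operatorname{div}F\|_r\le C\tau^{-\frac1\gamma-\frac d\gamma(\frac1p-\frac1r)}\|F\|_p. \tag{2.1}$$
The same bound without the factor $\tau^{-1/\gamma}$ holds for $S(\tau)$.
* If $\hat f$ is supported in $\{|\xi|\le\theta\}$, then $\|f\|_{\rho,r}\le e^{\theta\rho}\|f\|_r$ (Bernstein).
* The function $y\mapsto\log\|f(\cdot+iy)\|_r$ is convex (three lines theorem).
* $(k*f)(\cdot+iy+iy')=k(\cdot+iy')*f(\cdot+iy)$. Thus tube radii add under convolution.

Fix $\chi\in C_c^\infty(\{|\xi|<1\})$ equal to $1$ near $\{|\xi|\le\frac12\}$. Let $P_\theta=\chi(D/\theta)$, $Q_\theta=1-P_\theta$ and $Q=Q_{4\theta}$. Constants in this section may depend on $\theta$. Put $\tau_*=\min(1,\tau^{1/\gamma})$.

**Lemma 4.** Let $|y|\le\gamma\tau+\tau_*$. The kernels of $QS(\tau)$, $QS(\tau)\mathbb P$ and $QS(\tau)\mathbb P\nabla$, shifted by $iy$, have $L^1$ norms at most
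$$Ce^{\lambda\tau},\qquad Ce^{\lambda\tau}\tau_*^{-1/2},\qquad Ce^{\lambda\tau}\tau_*^{-1},$$
respectively. For $\tau\ge1$ their $L^r$ norms are at most $Ce^{\lambda\tau}\tau^{-\frac d2(1-\frac1r)}$.

*Proof.* Let $\tau\le1$, so that $|y|\le3\tau^{1/\gamma}$. Let $a=1$, or let $a$ be smooth off the origin and homogeneous of positive degree. A dyadic decomposition shows that $a(\xi)e^{-|\xi|^\gamma-y\cdot\xi}$ has an integrable kernel, uniformly for $|y|\le3$. The operators $Q$ and $\Lambda^{-1/2}Q$ also have integrable kernels. The claims follow by scaling, writing $Q\mathbb P=(\Lambda^{-1/2}Q)(\Lambda^{1/2}\mathbb P)$ for the second one.

Let $\tau\ge1$. By convexity it suffices to take $y=-(\gamma\tau+1)e$ with $|e|=1$. The shifted symbol is
$$e^{\lambda\tau}a(\xi)\exp\big(e\cdot\xi-\tau\phi(\xi)\big),\qquad \phi(\xi)=|\xi|^\gamma-\gamma\,e\cdot\xi+\lambda.$$
Here $a$ is smooth, vanishes near $0$ and has polynomially bounded derivatives.

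The function $\phi$ is strictly convex and has a nondegenerate minimum $0$ at $e$. Substituting $\xi=e+\tau^{-1/2}\eta$ therefore gives $\tau\phi\ge c\min(|\eta|^2,|\eta|^\gamma)$. On the support of $a$ we have $|\nabla_\eta(\tau\phi)|\le C|\eta|$, and each higher $\eta$-derivative of $\tau\phi$ is bounded. So $a\exp(e\cdot\xi-\tau\phi)$, as a function of $\eta$, lies in a bounded subset of the Schwartz class. Undoing the substitution gives the claim. ∎

The next lemma uses incompressibility to gain a factor $(1+\rho)^{-1/2}$.

**Lemma 5.** Let $\kappa>0$. Suppose $\operatorname{div}h=0$ and $\|h\|_{\rho-\mu,\infty}\le ae^{-\kappa\mu}$ for $0\le\mu\le\rho$. Then
$$\|QS(\tau)\mathbb P\operatorname{div}(h\otimes h)\|_{\rho+\gamma\tau,r}\le C_\kappa\,e^{\lambda\tau}\tau_*^{-1}(1+\rho)^{-1/2}\,a\,\|h\|_{\rho,r}.$$

*Proof.* For $\rho\le1$ this follows from Lemma 4, so let $\rho\ge1$. Choose orthonormal coordinates in which the imaginary shift to be estimated is $\sigma e_1$, with $0\le\sigma<\rho+\gamma\tau$.

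For $j\ge2$ and $0\le\sigma'<\rho'$, Cauchy's estimate in the $j$-th variable gives
$$\|\partial_jF(\cdot+i\sigma'e_1)\|_r\le(\rho'^2-\sigma'^2)^{-1/2}\|F\|_{\rho',r}. \tag{2.2}$$

*The terms $\partial_j(h_jh)$ with $j\ge2$.* Apply (2.2) to $F=QS(\tau)\mathbb P(h_jh)$, with $\sigma'=\sigma$ and $\rho'=\rho+\gamma\tau+\tau_*$. Then $\rho'^2-\sigma^2\ge\rho\tau_*$. Lemma 4 gives $\|F\|_{\rho',r}\le Ce^{\lambda\tau}\tau_*^{-1/2}a\|h\|_{\rho,r}$. Together these give the required bound.

*The term $\partial_1(h_1h)$.* Apply (2.2) to $h$, with $\sigma'=\rho-\mu$ and $\rho'=\rho-\mu/2$. Now $\rho'^2-\sigma'^2\ge\rho\mu/4$. Since $\partial_1h_1=-\sum_{j\ge2}\partial_jh_j$,
$$\|\partial_1h_1(\cdot+i(\rho-\mu)e_1)\|_\infty\le Ca\,(\rho\mu)^{-1/2}e^{-\kappa\mu/2}.$$
Integrating from the real space in the direction $ie_1$, we obtain
$$\|h_1(\cdot+i\sigma'e_1)\|_\infty\le ae^{-\kappa\rho}+C_\kappa a\rho^{-1/2}\le C_\kappa' a\rho^{-1/2},\qquad0\le\sigma'<\rho.$$
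Write $\sigma=\sigma'+\sigma''$ with $0\le\sigma'<\rho$ and $0\le\sigma''\le\gamma\tau$. Shift $h_1h$ by $i\sigma'e_1$, shift the kernel of $QS(\tau)\mathbb P\partial_1$ by $i\sigma''e_1$, and use Lemma 4. ∎

**Proposition 6.** Let $2\le p<\infty$, $b>0$ and $\theta=\min(b,\lambda)/16$. There are $c_0,C,T_0>0$ with the following property. Let $T\ge T_0$, and let $u$ be a mild solution on $[0,T]$ such that, for all $t\in[0,T]$,
$$\|u(t)\|_\infty\le e^{-bT},\qquad \|Q_\theta u(t)\|_{L^p\cap L^\infty}\le\varepsilon:=c_0T^{\beta_p}e^{-\lambda T}.$$
Then, for $p\le r\le\infty$,
$$\|u(T)\|_{\gamma T,r}\le CT^{\beta_p}+Ce^{bT/2}\|u(T)\|_r.$$

*Proof.* Write $u=\ell+h$, with $\ell=P_\theta u$ and $h=Q_\theta u$. Bernstein's inequality gives
$$\|\ell(t)\|_{\gamma T,r}\le Ce^{bT/2}\|u(t)\|_r,\qquad \|\ell(t)\|_{\gamma T,\infty}\le Ce^{-bT/2}. \tag{2.3}$$
We have $Qh=Qu$ and $Q(\ell\otimes\ell)=0$. Hence $h$ is a fixed point of
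$$\Phi(k)=g-Q\big[B(\ell,k)+B(k,\ell)+B(k,k)\big],\qquad g=P_{4\theta}h+QS(t)h(0).$$
We regard $g$ and $\ell$ as given functions.

For $r\in\{p,\infty\}$ put
$$\omega_r(t)=e^{\lambda t}(1+t)^{-\frac d2(\frac1p-\frac1r)}\ge ce^{\lambda t/2}.$$
Since $4\theta\gamma\le\lambda/2$, Bernstein's inequality and Lemma 4 give a constant $A\ge1$, independent of $c_0$ and $T$, such that
$$\|g(t)\|_\infty\le\tfrac12A\varepsilon,\qquad\|g(t)\|_{\gamma t,r}\le\tfrac12A\varepsilon\,\omega_r(t).$$

By (2.1), for large $T$ the map $\Phi$ is a contraction of the ball $\{\sup_t\|k(t)\|_\infty\le A\varepsilon\}$, because $T^{\lambda/\gamma}(e^{-bT}+A\varepsilon)\to0$. This ball contains $h$. So the iterates $\Phi^n(0)$, which are divergence free, converge uniformly to $h$.

We claim that every iterate $k$ satisfies
$$\|k(t)\|_{\gamma t,r}\le A\varepsilon\,\omega_r(t),\qquad0\le t\le T,\quad r\in\{p,\infty\}. \tag{2.4}$$
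Assume this for $k$. By (2.3) and Lemma 4, the two terms of $\Phi(k)$ that contain $\ell$ contribute at most
$$Ce^{-bT/2}A\varepsilon\int_0^te^{\lambda(t-t')}(t-t')_*^{-1}\omega_r(t')\,dt'\le CT^{1+d/2}e^{-bT/2}A\varepsilon\,\omega_r(t).$$

For the quadratic term, the three lines theorem gives
$$\|k(t)\|_{\gamma t-\mu,\infty}\le A\varepsilon\,\omega_\infty(t)^{1-\mu/(\gamma t)}\le CA\varepsilon\,\omega_\infty(t)\,e^{-\lambda\mu/(2\gamma)}.$$
So Lemma 5 applies. Since $(1+t)^{-1/2}\omega_\infty(t)=e^{\lambda t}(1+t)^{-\beta_p}$, it yields
$$\begin{aligned}\|QB(k,k)(t)\|_{\gamma t,r}&\le CA^2\varepsilon^2\int_0^te^{\lambda(t-t')}(t-t')_*^{-1}\,e^{\lambda t'}(1+t')^{-\beta_p}\,\omega_r(t')\,dt'\\
&\le CA^2\varepsilon^2e^{\lambda t}(1+t)^{-\beta_p}\omega_r(t)\int_0^\infty e^{-\lambda\tau}(1+\tau)^{d+1}\tau_*^{-1}\,d\tau\\
&\le CA^2c_0\,\varepsilon\,\omega_r(t).\end{aligned}$$
The last integral converges because $\gamma>1$.

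Choose $c_0$ small and then $T_0$ large. Then $\Phi(k)$ satisfies (2.4), which proves the claim. By Montel's theorem and Fatou's lemma, $h$ satisfies (2.4). Thus $\|h(T)\|_{\gamma T,r}\le CT^{\beta_p}$ for $r=p,\infty$, and hence for all intermediate $r$. Adding (2.3) finishes the proof. ∎

## 3. The lower bounds

The scaling
$$u_N(t,x)=N^{-\lambda}u(N^{-\gamma}t,x/N)$$
preserves the equation and the Kato norm. It multiplies radii by $N$ and times by $N^\gamma$, so it preserves $\mathcal L$. Also, for $m\ge0$,
$$\mathcal L(\gamma T,T+m)=\lambda T(1+m/T)^{-1/\lambda}\ge\lambda T-m. \tag{3.1}$$

**Lemma 7.** Let $u$ be a mild solution on $[0,1]$.

1. If $d/\lambda<q<\infty$ and $\sup\|u\|_q\le1$, then $\|u(1)\|_\infty\le C\sup\|u\|_q$.
2. If $\sigma\ge0$, $u\in L^\infty_tH^\sigma$ and $\sup\|u\|_\infty\le M$, then $\|u(1)\|_{\dot H^{\sigma+d}}\le C_{M,\sigma}\sup\|u\|_{\dot H^\sigma}$.

*Proof.* Both parts follow by applying Duhamel's formula finitely many times, from successively later starting times.

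For (1), use $\|u\otimes u\|_{(1/q+1/r)^{-1}}\le\|u\|_q\|u\|_r$ and (2.1) to pass from $L^r$ to $L^{r'}$, starting at $r=q$. The time singularity is integrable when $\frac1r-\frac1{r'}<\frac\lambda d-\frac1q$.

For (2), use the product estimate $\|u\otimes u\|_{\dot H^\sigma}\le C\|u\|_\infty\|u\|_{\dot H^\sigma}$. For $0\le\nu\le\lambda/2$, the operator $S(\tau)\mathbb P\operatorname{div}$ maps $\dot H^\sigma$ to $\dot H^{\sigma+\nu}$ with norm at most $C\tau^{-(1+\nu)/\gamma}$, which is integrable at $0$. ∎

**Proof of Theorem 1(a).** Define $T$ by $\lambda T=\Gamma(M)-C_0$, and let $v=u_N$ with $N^\gamma=(T+2)/t$. Then $\|v\|_q\le M$ on $[1,T+2]$. By Lemma 7, $\|v\|_{L^q\cap L^\infty}\le CM$ on $[2,T+2]$.

As $M\to0$ we have $\lambda T\sim\log(1/M)$, so $M\le Ce^{-C_0}T^{\beta_q}e^{-\lambda T}$. Take $C_0$ large and then $M_0$ small. Proposition 6 applies on $[2,T+2]$ with $p=q$ and $b=\lambda/2$, and gives
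$$\|v(T+2)\|_{\gamma T,q'}\le CT^{\beta_q}.$$
Scaling back multiplies this norm by $((T+2)/t)^{\alpha_{q'}}$. The tube estimate follows from (3.1) and $\beta_q+\alpha_{q'}\le2$. The derivative estimate is Cauchy's inequality. ∎

**Proof of Theorem 2.** Fix $J\in\mathbb R$. Define $T$, $N$ and $v$ by
$$\lambda T=\Gamma_s(t)+J,\qquad N^\gamma=(T+3)/t,\qquad v=u_N.$$
Once $|\log t|$ is large, we have, with constants independent of $J$,
$$T\asymp|\log t|,\qquad N^{s_c-s}\asymp e^JT^{\beta_2}e^{-\lambda T}. \tag{3.2}$$

In case (A), choose a finite $q>d/\lambda$ with $H^s\subset L^q$. On $(0,T+3]$ we have $\|v\|_{\dot H^s}\le CN^{s_c-s}$ and $\|v\|_q\le CN^{-\gamma\alpha_q}\le Ct^{\alpha_q}$. Lemma 7(1) gives $\|v\|_\infty\le Ct^{\alpha_q}$ on $[2,T+3]$.

In case (B), $N\le1$. On $[1,T+3]$ we have $\|v\|_2\le CN^{s_c-s}$ and $\|v\|_\infty\le M$.

In both cases, Lemma 7(2) bounds the $\dot H^{\max(s,0)+d}$ norm of $v$ by $CN^{s_c-s}$ on $[3,T+3]$. In case (B) this also gives $\|v\|_\infty\le CN^{s_c-s}$ there. Hence, on $[3,T+3]$,
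$$\|v\|_\infty\le e^{-bT},\qquad\|Q_\theta v\|_{H^d}\le CN^{s_c-s}, \tag{3.3}$$
where $b=b(d,\gamma,s)>0$ and $\theta=\min(b,\lambda)/16$.

If $J$ is sufficiently negative, (3.2) and (3.3) verify the hypotheses of Proposition 6 with $p=2$. Together with (3.1), this proves the first assertion.

Now suppose $u\in C([0,t_0];H^s)$ in case (A). Its range is compact in $H^s$, so $\|Q_\theta v\|_2=o(N^{s_c-s})$ uniformly in time. The inequality $\|f\|_\infty\le C\|f\|_2^{1/2}\|f\|_{H^d}^{1/2}$ and (3.3) give the same in $L^\infty$. So for every fixed $J$, Proposition 6 applies once $t$ is small. This proves the second assertion. ∎

## 4. Two tools from complex analysis

**Lemma 8.** Let $\Omega\subset\mathbb C$ be a bounded simply connected domain, and let $\omega$ be its harmonic measure at $z_0\in\Omega$.

1. Let $v_n\le0$ be subharmonic, or identically $-\infty$, near $\overline\Omega$. Then $v=\limsup v_n$ satisfies $v(z_0)\le\int v\,d\omega$.
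2. Let $f_z$ be vector fields that depend holomorphically, as distributions on $\mathbb R^d$, on $z$ near $\overline\Omega$. Suppose $\sup_z\|f_z\|_{R,\infty}<\infty$ for some $R>0$. Then $\mathcal D(z)=\log(\operatorname{rad}_0f_z/R)\in[0,\infty]$ satisfies
$$\int\mathcal D\,d\omega\le\mathcal D(z_0).$$

*Proof.* For (1), use $v_n(z_0)\le\int v_n\,d\omega$ and apply Fatou's lemma to $-v_n$.

For (2), the extensions to the tube depend continuously on $z$, by Montel's theorem and uniqueness of analytic continuation. They are holomorphic in $z$ by Morera's theorem. So the Taylor coefficients $c_n(z)$ of $x_1\mapsto(f_z)_1(x_1,0)$ are holomorphic and satisfy $|c_n|\le AR^{-n}$ for some $A$. Apply (1) to $v_n=\frac1n\log(|c_n|R^n/A)$, whose upper limit is $-\mathcal D$. ∎

**Hartogs' lemma** [16, Lemma 2.2.11]. Let $F(A,z)$ be bounded and holomorphic for $|A|<a$, $|z|<R$. Suppose that for each $A$ the function $F(A,\cdot)$ extends holomorphically to $|z|<R'$, where $R'>R$. Then the extension is jointly holomorphic for $|A|<a$, $|z|<R'$.

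## 5. A complex solution with a singularity at the optimal distance

The *Picard series* of a datum $U$ is $\sum_{n\ge1}u^n$, where
$$u^1=S(t)U,\qquad u^n=-\sum_{j+k=n}B(u^j,u^k).$$

**Proposition 9.** There are $a_0,C>0$ and a function $E(T)\ge1$ with the properties below. The function $E$ is constant if $d\ge3$, and $E(T)=o(\log T)$ if $d=2$.

For $0<a\le a_0$ and $T\ge T_0(a)$ there is a complex divergence-free Schwartz field $U$, with $\hat U$ supported in $\{1\le|\xi|\le2\}$, such that
$$\|U\|_p\le Ca\,T^{\beta_p}e^{-\lambda T},\qquad2\le p\le\infty.$$
Its Picard series converges uniformly on $[0,T]\times\mathbb R^d$, and the sum $u$ satisfies
$$\operatorname{rad}_0u(T)\le\gamma T+\log(1/a)+CE(T).$$

*Proof.* Write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$. We take $T\ge25$ large. Constants are independent of $T$, $a$ and $n$.

**Step 1: a holomorphic family of equations.** Fix $0\le\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$. Fix a radial $0\le\psi\in C_c^\infty(\{|\xi'|<1\})$ with $\int|\xi'|^2\psi=1$. Put
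$$\varphi_T(\xi_1)=\sqrt T\,\varphi\big(\sqrt T(\xi_1-1)\big),\qquad\hat W(\xi)=i\,\big(|\xi'|^2,\,-\xi_1\xi'\big)\,\varphi_T(\xi_1)\psi(\xi').$$
Then $\operatorname{div}W=0$, $\|\hat W\|_1\le C$ and $\|W\|_p\le CT^{1/(2p)}$. The support of $\hat W$ lies in the convex set
$$\Sigma=[1,1+T^{-1/2}]\times\{|\xi'|\le1\}.$$

For complex $|\zeta|<3/T$, and for $\xi\neq0$ with $|\xi'|\le\xi_1$, define
$$\sigma_\zeta(\xi)=(\xi_1^2+\zeta|\xi'|^2)^{\gamma/2},\qquad\mathbb P_\zeta(\xi)F=F-\frac{\xi\cdot F}{\xi_1^2+\zeta|\xi'|^2}\,(\xi_1,\zeta\xi').$$
These are holomorphic in $\zeta$. They satisfy
$$\operatorname{Re}\sigma_\zeta\ge(1-C/T)\xi_1^\gamma,\qquad|\mathbb P_\zeta|\le C,\qquad\xi\cdot\mathbb P_\zeta F=0.$$

Define $w^n$ by $w^1(0)=W$, $w^n(0)=0$ for $n\ge2$, and
$$(\partial_t+\sigma_\zeta(D))w^n=-\mathbb P_\zeta(D)\sum_{j+k=n}\sum_l\partial_l(w^j_l\,w^k). \tag{5.1}$$
By induction, $w^n$ is divergence free and holomorphic in $\zeta$, and $\hat w^n$ is supported in $n\Sigma$. It is also equivariant under the group $O(d-1)$ acting on $x'$ and on the last $d-1$ components.

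Suppose $\zeta=\delta^2$ with $\delta>0$, and let $G=\operatorname{diag}(1,\delta,\dots,\delta)$. Then $\sigma_\zeta(\xi)=|G\xi|^\gamma$ and $\mathbb P_\zeta(\xi)=G\,\mathbb P(G\xi)\,G^{-1}$. Consequently
$$G^{-1}w^n(t,Gx)\ \text{ is the $n$-th Picard term of the datum }\ G^{-1}W(Gx). \tag{5.2}$$

**Step 2: an upper bound for all $\zeta$.** Put $a_n(t)=\int e^{\gamma t\xi_1}|\hat w^n(t,\xi)|\,d\xi$. We have $\gamma\xi_1-\operatorname{Re}\sigma_\zeta\le\lambda':=\lambda+C/T$. Hence $a_1\le Ce^{\lambda't}$, and for $n\ge2$,
$$a_n(t)\le Cn\int_0^te^{\lambda'(t-t')}\sum_{j+k=n}a_j(t')a_k(t')\,dt'.$$
Since $n/(n-1)\le2$, induction gives $a_n\le b_ne^{n\lambda't}$, where $b_1=C$ and $b_n=C\sum_{j+k=n}b_jb_k$. This is the Catalan recursion, so $b_n$ grows at most exponentially. Thus
$$a_n(t)\le C^ne^{n\lambda T},\qquad0\le t\le T. \tag{5.3}$$

Define
$$h_n(t,x_1)=-\partial_1w^n_1(t,x_1,0),\qquad H_n(\zeta,z)=e^{-n\lambda T}h_n(T,-iz)=e^{-n\lambda T}\!\int e^{z\xi_1}\hat h_n(T,\xi_1)\,d\xi_1.$$
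The function $H_n$ is holomorphic in $\zeta$ and entire in $z$. By (5.3) and the support property, there is $C_1\ge1$ with
$$|H_n(\zeta,z)|\le C_1^n\quad(|z|\le\gamma T),\qquad|H_n(\zeta,\gamma T+J)|\le C_1^ne^{nJ}\quad(0\le J\le\sqrt T). \tag{5.4}$$

**Step 3: positivity at $\zeta=0$.** The matrix $\mathbb P_0$ does not change the last $d-1$ components. So those components of (5.1) read
$$(\partial_t+|D_1|^\gamma)(w^n)'=-\sum_{j+k=n}w^j\cdot\nabla(w^k)'.$$
On the axis $x'=0$, equivariance and incompressibility give
$$(w^n)'=0,\qquad\nabla'w_1^n=0,\qquad\nabla'(w^n)'=\frac{h_n}{d-1}\,I.$$
Take the divergence in $x'$ and restrict to the axis. With $f_j=w_1^j(t,x_1,0)$, so that $\partial_1f_j=-h_j$, we get
$$(\partial_t+|D_1|^\gamma)h_n=-\sum_{j+k=n}\Big(f_j\,\partial_1h_k+\frac{h_jh_k}{d-1}\Big).$$

Now $\hat f_j(\eta)=i\hat h_j(\eta)/\eta$. Taking Fourier transforms and symmetrizing gives
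$$(\partial_t+\xi^\gamma)\hat h_n(\xi)=\sum_{j+k=n}\int\kappa(\eta,\xi-\eta)\,\hat h_j(\eta)\hat h_k(\xi-\eta)\,d\eta, \tag{5.5}$$
where, for $\eta,\eta'>0$,
$$\kappa(\eta,\eta')=\frac12\Big(\frac\eta{\eta'}+\frac{\eta'}\eta\Big)-\frac1{d-1}=\frac{(\eta-\eta')^2}{2\eta\eta'}+\frac{d-2}{d-1}\ge0.$$
Since $\hat h_1=e^{-t\xi^\gamma}\xi\,\varphi_T(\xi)\ge0$, every $\hat h_n$ is nonnegative.

**Step 4: a lower bound at $\zeta=0$.** Put
$$m_n(t)=e^{-n\lambda T}\int e^{\gamma T\xi}\hat h_n(t,\xi)\,d\xi,\qquad\tau_n=\sum_{l=2}^nl^{-2}<1,\qquad\mu_n=\inf_{[\tau_n,T]}m_n.$$
For $\xi\ge1$ we have $\xi^\gamma-\gamma\xi+\lambda\le(\xi-1)^2$. Therefore
$$e^{-\lambda T+\gamma T\xi}\,\hat h_1(t,\xi)\ge e^{-1}\varphi_T(\xi),\qquad0\le t\le T. \tag{5.6}$$
In particular $\mu_1\ge e^{-1}$.

On the support of $\hat h_n$ we have $\xi^\gamma\le4n^2$. So (5.5) gives $m_n'\ge-4n^2m_n+F_n$, where $F_n\ge0$ is the corresponding weighted integral of the right side of (5.5). Integrating over $[t-n^{-2},t]$ gives
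$$\mu_n\ge e^{-4}n^{-2}\inf_{[\tau_{n-1},T]}F_n. \tag{5.7}$$
For $n=2$, (5.6) gives $F_2\ge e^{-2}\iint\kappa(\eta,\eta')\varphi_T(\eta)\varphi_T(\eta')\,d\eta\,d\eta'$. Hence
$$\mu_2\ge c\quad(d\ge3),\qquad\mu_2\ge c/T\quad(d=2).$$

Suppose $k\ge\frac32j$. On the supports of $\hat h_j(\eta)$ and $\hat h_k(\eta')$ we have $\eta'/\eta\ge\frac54$, because $T\ge25$. There $\kappa\ge\frac1{40}$, so (5.7) gives
$$\mu_{j+k}\ge c\,(j+k)^{-2}\mu_j\mu_k\qquad(k\ge\tfrac32j). \tag{5.8}$$

Fix $k\ge1$ and set $n_0=k$, $n_1=2k$, $n_{l+1}=n_l+n_{l-1}$. Consecutive ratios lie in $[\frac32,2]$. By (5.8), the numbers $y_l=-n_l^{-1}\log\mu_{n_l}$ satisfy
$$y_{l+1}\le\max(y_l,y_{l-1})+C\,\frac{\log n_{l+1}}{n_{l+1}}.$$
The last terms are summable, so $\sup_ly_l\le\max(y_0,y_1)+C$.

If $d\ge3$, take $k=1$ to get $\sup y_l\le C$. If $d=2$, then (5.8) with $j=1$ gives $\mu_k\ge c_k/T$ for every $k$. Hence $\sup y_l\le k^{-1}\log T+C_k$, where we may assume $C_k\ge1$. The infimum of this bound over $k$ is $o(\log T)$. In both cases we obtain a function $E$ as in the statement with
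$$\limsup_{n\to\infty}\frac1n\log m_n(T)\ge-E(T).$$
Finally, $\hat h_n$ is nonnegative and supported in $[n,\infty)$. Hence, for $J\ge0$,
$$\limsup_{n\to\infty}\frac1n\log H_n(0,\gamma T+J)\ge J-E(T). \tag{5.9}$$

**Step 5: return to a positive $\zeta$.** Let $0\le J\le\sqrt T$. By (5.4), the subharmonic functions
$$v_n(\zeta)=\frac1n\log|H_n(\zeta,\gamma T+J)|-J-\log C_1$$
are nonpositive on $|\zeta|<3/T$. Apply Lemma 8(1) with $z_0=0$ to the slit disc
$$\Omega=\{|\zeta|<2/T\}\setminus[1/T,2/T].$$
By scale invariance, the harmonic measure of the slit is an absolute positive constant. So (5.9) gives a point $\zeta\in[1/T,2/T]$ with
$$\limsup_{n\to\infty}\frac1n\log|H_n(\zeta,\gamma T+J)|\ge J-C_2E(T),$$
where $C_2$ is independent of $J$ and $T$.

Take $J=\log(1/a)+C_2E(T)+1$, which is at most $\sqrt T$ for $T\ge T_0(a)$. Fix the corresponding $\zeta=\delta^2$. Then
$$\limsup_{n\to\infty}|H_n(\zeta,\gamma T+J)|^{1/n}\ge e/a. \tag{5.10}$$

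**Step 6: choice of the amplitude.** Let $a\le a_0:=1/(2C_3)$, where $C_3$ is the larger of $C_1$ and the constant in (5.3). For complex $|A|<a$ put
$$U_A=Ae^{-\lambda T}G^{-1}W(Gx).$$
Since $\delta\asymp T^{-1/2}$, its Fourier support is as required, and
$$\|U_A\|_p\le Cae^{-\lambda T}\delta^{-1-(d-1)/p}\,T^{1/(2p)}\le Ca\,T^{\beta_p}e^{-\lambda T}.$$
By (5.2) and (5.3), its Picard series converges uniformly on $[0,T]\times\mathbb R^d$. Call the sum $u_A$. By (5.4), the function
$$F(A,z):=-(\partial_1u_{A,1})(T,-iz,0)=\sum_nA^nH_n(\zeta,z)$$
is bounded and holomorphic for $|A|<a$, $|z|<\gamma T$.

Suppose that $\operatorname{rad}_0u_A(T)\ge R':=\gamma T+J+1$ for every $|A|<a$. By Hartogs' lemma, $F$ is then holomorphic for $|A|<a$, $|z|<R'$. By the identity theorem, its Taylor coefficients in $A$ are still $H_n(\zeta,z)$. Hence $\limsup|H_n(\zeta,\gamma T+J)|^{1/n}\le1/a$, which contradicts (5.10).

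So $\operatorname{rad}_0u_A(T)<R'$ for some $A$, and $U=U_A$ has all the required properties. ∎

## 6. Real solutions: the upper bounds

### 6.1 Small data

Suppose $B$ is a bounded bilinear map on a Banach space $X$, and $\|S(\cdot)u_0\|_X$ is small. By the Catalan bound, the Picard series of $u_0$ converges in $X$ to a mild solution of norm at most $2\|S(\cdot)u_0\|_X$. This solution depends holomorphically on $u_0$ and is real when $u_0$ is real. For the data of Proposition 9 it agrees with the solution constructed there, being the sum of the same series.

We use three spaces.

* **The space $X_0$** has norm $\sup_{t>0}t^{\alpha_q}\|u\|_q$. By (2.1), boundedness of $B$ reduces to $\int_0^t(t-t')^{\alpha_q-1}t'^{-2\alpha_q}dt'=Ct^{-\alpha_q}$. This holds because $0<\alpha_q<\frac12$.

* **The space $X_A$** consists of the $u\in C([0,1];H^s)$ with finite norm $\sup_t(\|u\|_{H^s}+t^\nu\|u\|_\infty)$. Here $\nu=d/(q\gamma)$, for a finite $q>d/\lambda$ with $d/2-d/q\le s$. Since $\nu<\lambda/\gamma\le\frac12$, boundedness of $B$ follows from (2.1) and $\|fg\|_{H^s}\le C(\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s})$.

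* **The space $X_B$** has norm $\sup_{t\geq0}(1+t)^{-s/\gamma}\big(\|u\|_2+(1+t)^{d/(2\gamma)}\|u\|_\infty\big)$. To bound $B$, let $r\in\{2,\infty\}$. For $t\le2$, use (2.1) from $L^r$ to $L^r$. For $t\ge2$, the same estimate on $[t/2,t]$ gives the required decay times $t^{(s-s_c)/\gamma}\le1$. On $[0,t/2]$, use (2.1) from $L^1$ to $L^r$, together with
$$\int_0^t(1+t')^{2s/\gamma}dt'\le Ct^{(1+d/2+s)/\gamma}\qquad(t\ge2).$$
This holds for $-1-d/2\le s\le0$, because $\gamma\le1+d/2$.

If $\hat V$ is supported in $\{N\le|\xi|\le2N\}$, then $\|S(t)V\|_r\le Ce^{-ctN^\gamma}N^{d/p-d/r}\|V\|_p$ for $p\le r$. Hence
$$\|S(\cdot)V\|_{X_0}\le CN^{-\gamma\alpha_q}\|V\|_q,\qquad\|S(\cdot)V\|_X\le CN^s\|V\|_2. \tag{6.1}$$
The second bound holds for $X=X_A$ if $N\ge1$, and for $X=X_B$ if $N\le1$.

### 6.2 Proof of Theorem 1(b)

Define $T$ by $\lambda T=\Gamma(M)$. By scaling we may assume $t=T$. The field $U$ of Proposition 9 satisfies $\|U\|_q\le CaM$. Consider the data
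$$\operatorname{Re}U+z\operatorname{Im}U,\qquad|z|<3.$$
Fix $a$ small, independently of $M$, and decrease $M_0$ so that $T\ge T_0(a)$. By (6.1), these data have global solutions $u_z$, holomorphic in $z$, with $\|u_z\|_{X_0}\le M$.

Part (a) holds for complex solutions. It gives $\sup_z\|u_z(T)\|_{R,\infty}<\infty$ for a radius $R$ with $\gamma T-C\le R\le\gamma T$. Put $\mathcal D(z)=\log(\operatorname{rad}_0u_z(T)/R)$. At $z=i$ the datum is $U$, so Proposition 9 gives $\mathcal D(i)\le CE(T)/T$.

Apply Lemma 8(2) to the half disc $\{|z|<2,\ \operatorname{Im}z>0\}$ with $z_0=i$. Its diameter has a fixed positive harmonic measure. So some real $z\in[-2,2]$ has $\mathcal D(z)\le CE(T)/T$. For this real solution,
$$\mathcal L(\operatorname{rad}_0u_z(T),T)=\mathcal L(R,T)\,e^{\gamma\mathcal D(z)/\lambda}\le\Gamma(M)+CE(T).$$
Since $\log T\sim\log\log(1/M)$, this is the claim in every dimension. ∎

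### 6.3 Proof of Theorem 3

We pass one holomorphic curve of data, real on the real axis, through infinitely many of the complex examples. Let $X=X_A$ or $X_B$, according to the regime. Replacing $K$ by a smaller function, we may assume $K(t)\le|\log t|^{1/2}$.

Let $t_j$, $j\ge1$, tend rapidly to $0$ or to $\infty$; the speed is fixed below. Put
$$\lambda T_j=\Gamma_s(t_j),\qquad N_j^\gamma=T_j/t_j.$$
Let $U_j$ be given by Proposition 9 with parameters $a2^{-j}$ and $T_j$, and set $V_j=N_j^\lambda U_j(N_jx)$. By (6.1) and the computation (3.2),
$$\|S(\cdot)V_j\|_X\le CN_j^{s-s_c}\|U_j\|_2\le Ca2^{-j}.$$

The entire functions
$$c_j(z)=\frac{\sin\pi(z-j-i)}{\pi(z-j-i)}\cdot\frac{\sin\pi(z-j+i)}{\sin2\pi i}$$
are uniformly bounded on $|\operatorname{Im}z|<3$. For integers $k$ they satisfy $c_j(k+i)=\delta_{jk}$ and $c_j(k-i)=0$. Define
$$u_0(z)=\sum_{j\ge1}\Big(c_j(z)V_j+\overline{c_j(\bar z)}\;\overline{V_j}\Big),\qquad|\operatorname{Im}z|<3.$$
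This datum is holomorphic in $z$, is real for real $z$, and equals $V_j$ at $z=j+i$.

Fix $a$ small, independently of the sequence $(t_j)$. Then the corresponding solutions $u_z$ exist, depend holomorphically on $z$, and satisfy $\|u_z\|_X\le1$. So they satisfy (A) or (B) with a uniform constant. In case (B), the data lie in $L^2$ and have bounded Fourier support, so they lie in every $H^k$.

By Theorem 2, $\sup_z\|u_z(t_j)\|_{R_j,\infty}<\infty$, where $\mathcal L(R_j,t_j)=\Gamma_s(t_j)-C$. In particular $N_jR_j\ge\gamma T_j-C$. Put
$$\mathcal D_j(z)=\log\big(\operatorname{rad}_0u_z(t_j)/R_j\big)\ge0.$$
Proposition 9 and scaling give $T_j\mathcal D_j(j+i)\le C(j+E(T_j))$.

Apply Lemma 8(2) to the rectangle $(-1,j+2)\times(0,2)$ with $z_0=j+i$. On $[0,1]$, its harmonic measure has a density bounded below by a positive number that depends only on $j$. Therefore
$$\int_0^1T_j\mathcal D_j(z)\,dz\le C_jE(T_j),$$
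with $C_j$ independent of the choice of the sequence of times.

In every dimension, $E(\Gamma_s(t)/\lambda)=o(K(t))$. So we can choose the $t_j$ such that $T_j\ge T_0(a2^{-j})$ and $C_jE(T_j)\le K(t_j)/j$. By Fatou's lemma, almost every $z\in[0,1]$ then satisfies
$$\liminf_{j\to\infty}\frac{T_j\mathcal D_j(z)}{K(t_j)}=0.$$
Fix such a $z$. The solution $u_z$ is real. Since $K(t_j)=o(T_j)$, along a subsequence we have
$$\mathcal L(\operatorname{rad}_0u_z(t_j),t_j)\le\lambda T_j\,e^{\gamma\mathcal D_j(z)/\lambda}=\Gamma_s(t_j)+o(K(t_j)).$$
This proves the theorem. ∎
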